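\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\C}{\mathds{C}}
\newcommand{\G}{\mathds{G}}
\newcommand{\Hi}{\mathds{H}}
\newcommand{\T}{\mathds{T}}
\newcommand{\D}{\mathds{D}}
\newcommand{\M}{\mathds{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\n}{\boldsymbol{\nu}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\nul}{\mathbf{0}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ac}{\mathrm{ac}}
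\newcommand{\ot}{\leftarrow}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the multiplicity criteria]{A short proof of the multiplicity criteria for the absolutely continuous spectrum of finite hopping operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berm\'udez-C\'ardenas, Sadel and Taarabt recently proved a matrix-valued spectral averaging formula for Hermitian operators with locally finite hopping, and two transfer matrix criteria for the multiplicity of the absolutely continuous spectrum. We give a short, self-contained proof of all three theorems. The approximating densities are read off from a truncation with an absorbing boundary. One least squares inequality bounds these densities and their inverses by the transfer matrices. Full rank then survives the limit because it is encoded in the positivity of a block matrix. Under the $L^p$ criterion, this also shows that the inverse of the spectral density lies in $L^p$.
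\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Jacobi operator on the half line, bounds on transfer matrices produce absolutely continuous (a.c.) spectrum. A direct link between the two is Carmona's formula \cite{Ca,CL}, which writes the spectral measure as a weak limit of densities built from the transfer matrices. Last and Simon \cite{LS} deduced from it that an $L^q$ bound in the energy, for some $q>2$, forces the spectrum to be purely a.c. For block Jacobi operators with invertible off-diagonal blocks, a matrix version of the formula is found in \cite{CL,SSB}. Other approaches to the a.c.\ multiplicity of such operators are developed in \cite{KoS,OC,MS}.

On a general graph, the number of channels between consecutive shells may grow. Sadel \cite{Sa} handled this by working with affine sets of rectangular transfer matrices, and extended Carmona's formula to the spectral measure of one root vector. Berm\'udez-C\'ardenas, Sadel and Taarabt \cite{BST} then treated several root vectors at once. They obtained a matrix-valued averaging formula and two criteria for the a.c.\ density to have full rank. As far as we know, theirs is the only earlier proof of these results.

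The aim of this paper is to prove the three main theorems of \cite{BST} more simply. We keep the outer scheme of \cite{CL,LS,Sa,BST}, which is to average over boundary conditions and take a weak limit. Inside this scheme, three steps change.

First, \cite{BST} finds the atoms of the averaged measure by rank-one spectral averaging in each boundary coordinate, combined with Fubini's theorem. We split off the finitely supported eigenfunctions at the start. What remains is a dissipative matrix without real eigenvalues, so no atoms are left to identify.

Second, the bounds on the approximating density are derived in \cite{BST} from a matrix Cauchy--Schwarz inequality, explicit Hilbert--Schmidt minimizers and the symplectic structure. We get the same bounds by applying one least squares inequality twice.

Third, in the $L^p$ criterion \cite{BST} proves full rank by contradiction, using a measurable selection of null vectors and the entropy inequality of Deift and Killip \cite{DK}. We note that the \emph{inverses} of the approximating densities are bounded in $L^p$ as well, and pass to the limit in a single matrix inequality.

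Each ingredient is classical. That a Cauchy average gives an imaginary potential goes back to Lloyd \cite{Ll}, and this is used in \cite{Sa,BST} too. The splitting in the first step is a finite-dimensional, dissipative form of the canonical decomposition of a contraction \cite{NF}. The orthogonality argument behind the second step also appears in \cite[Appendix~B]{BST}. The third step is the usual block matrix proof that inversion is convex \cite{Bh}; for weak limits it gives the comparison of harmonic and arithmetic means familiar from homogenization \cite{Mi}. No result of \cite{Sa} or \cite{BST} is assumed below.

\subsection{Conventions and notation}

Functions on a subset of a countable set $\G$ are extended by zero, so that $\C^{\Sb}\subset\ell^2(\G)$ for finite $\Sb\subset\G$. For matrices we write $|M|^2=M^*M$ and $\Im M=(M-M^*)/2i$. The norm $\|M\|$ is the operator norm, and inequalities between Hermitian matrices are meant as quadratic forms. For a set $\M$ of matrices, $\min\|\M\|$ is the least norm of an element, and $\max|\M|^{-2}$ is the greatest element of $\{(M^*M)^{-1}:M\in\M\}$, if there is one. Products of sets are formed elementwise.

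The Stieltjes transform of a finite positive measure $\rho$ on $\R$ is $S_\rho(z)=\int(E-z)^{-1}\rho(\dd E)$ for $\Im z>0$. We use the inversion and continuity theorems \cite[Section~2.4]{AGZ} in the following form.
\begin{enumerate}
\item[(S1)] If $S_\rho$ extends continuously to $\R$, then $\rho(\dd E)=\frac1\pi\Im S_\rho(E)\,\dd E$.
\item[(S2)] If $\rho_n(\R)=\rho(\R)$ for all $n$ and $S_{\rho_n}\to S_\rho$ pointwise, then $\rho_n(g)\to\rho(g)$ for all $g\in C_b(\R)$. We write $\rho_n\rightharpoonup\rho$.
\end{enumerate}
By polarization, both hold for positive semidefinite matrix-valued measures.

\subsection{The setup}

The setting is that of \cite{Sa,BST}. Let $\G$ be the disjoint union of finite shells $\Sb_0,\Sb_1,\ldots$, and let $H$ act in $\Hi=\ell^2(\G)=\bigoplus_n\C^{\Sb_n}$ by
\begin{equation}\label{eq-H}
(H\psi)_n=-\Phi_n\Ups_{n+1}^*\psi_{n+1}-\Ups_n\Phi_{n-1}^*\psi_{n-1}+V_n\psi_n ,
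\end{equation}
where the middle term is absent for $n=0$. Here $V_n$ is Hermitian, and the matrices $\Ups_n\in\C^{\Sb_n\times r_n}$ and $\Phi_n\in\C^{\Sb_n\times r_{n+1}}$ are injective. Every Hermitian operator with locally finite hopping on an infinite connected graph has this form. Throughout, $H$ is assumed to be self-adjoint with the space $\Dd_{cs}$ of finitely supported functions as a core.

The root matrix $\Ups_0$ does not enter \eqref{eq-H}. It determines the $r_0\times r_0$ matrix measure
\[
\m(g)=\Ups_0^*\,g(H)\,\Ups_0 .
\]
We denote the density of its a.c.\ part $\m_\ac$ by $\bff$.

\subsection{Transfer matrices}

Let $H_{m,n}$ be the compression of $H$ to $\G_{m,n}=\Sb_m\cup\dots\cup\Sb_n$. Its boundary data form the rational matrix function
\[
\pmat{\alpha^z_{m,n}&\beta^z_{m,n}\\ \gamma^z_{m,n}&\delta^z_{m,n}}
=\pmat{\Ups_m^*\\ \Phi_n^*}(H_{m,n}-z)^{-1}\pmat{\Ups_m&\Phi_n},
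\]
whose set of poles is called $\A^1_{m,n}$. For real $z$ we have $\delta=\delta^*$ and $\beta=\gamma^*$. A single index $n$ stands for the pair $n,n$. The standing assumptions are:
\begin{enumerate}
\item[(A1)] $1\leq r_0\leq r_1\leq r_2\leq\cdots$.
\item[(A2)] For each $n$, the matrix $\beta^E_n$ has rank $r_n$ for almost every $E\in\R$.
\end{enumerate}
Call $E\in\R$ \emph{regular} if, for all $n$, it is an eigenvalue of neither $V_n$ nor $H_{0,n}$, and $\beta_n^E$ has rank $r_n$. Almost every energy is regular, and transfer matrices will be needed only at such energies. The transfer matrix sets and the Dirichlet sets are
\begin{align*}
\T^E_{n\ot m}&=\left\{\pmat{B&-\bbb\\ \delta^E_{m,n}B&\gamma^E_{m,n}-\delta^E_{m,n}\bbb}\;:\;\beta^E_{m,n}B=\one,\ \ \beta^E_{m,n}\bbb=\alpha^E_{m,n}\right\},\\
\D^E_n&=\left\{\pmat{B\\ \delta^E_{0,n}B}\;:\;\beta^E_{0,n}B=\one\right\},
\end{align*}
and $\T^E_n=\T^E_{n\ot n}$. We need one case of Sadel's composition law \cite{Sa}, for which Appendix~\ref{app-prod} gives a direct proof.

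\begin{proposition}\label{prop-prod}
For regular $E$ and every $n$, the matrix $\beta^E_{0,n}$ is surjective and
\[
\D^E_n=\T^E_n\,\T^E_{n-1}\cdots\T^E_0\pmat{\one\\ \nul}.
\]
\end{proposition}

\subsection{Main results}

Let $\Hi_n$ be the span of the eigenfunctions of $H$ supported in $\G_{0,n}$, and let $\Pp_n$ be the orthogonal projection onto $\Hi_n$. These projections commute with $H$ and increase strongly to a projection $\Pp_{cs}$. Define
\[
\n_n(g)=\Ups_0^*\Pp_n\,g(H)\Ups_0,\qquad \n(g)=\Ups_0^*\Pp_{cs}\,g(H)\Ups_0,\qquad \n^\perp=\m-\n .
\]
The measure $\n$ is pure point, so $\bff$ is also the a.c.\ density of $\n^\perp$. For an $r_{n+1}\times r_{n+1}$ matrix $A$ put $H_{0,n,A}=H_{0,n}-\Phi_nA\Phi_n^*$. The averaged measures are
\[
\bar\m_n(g)=\int_{\R^{r_{n+1}}}\Ups_0^*\,g\big(H_{0,n,\diag(v)}\big)\Ups_0\,\prod_j\frac{\dd v_j}{\pi(1+v_j^2)},
\qquad \n_n^\perp=\bar\m_n-\n_n .
\]

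The following are Theorems 1--3 of \cite{BST}, under the same hypotheses. The only addition is the statement $\bff^{-1}\in L^p$.

\begin{theorem}\label{th-Lp}
Let $a<b$ and $1<p<\infty$, and suppose that
\[
\liminf_{n\to\infty}\int_a^b\min\|\T^E_{n\ot0}\|^{2p}\,\dd E<\infty .
\]
Then $\n^\perp(\dd E)=\bff(E)\,\dd E$ on $(a,b)$, the matrix $\bff(E)$ is invertible for almost every $E\in(a,b)$, and both $\bff$ and $\bff^{-1}$ belong to $L^p((a,b),\C^{r_0\times r_0})$. Moreover:
\begin{enumerate}
\item[(M)] $[a,b]\subset\supp\m_\ac\subset\spec_\ac(H)$. On $[a,b]$, the a.c.\ multiplicity of $H$ equals $r_0$ in the cyclic subspace of the columns of $\Ups_0$, and is at least $r_0$ in $\Hi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-sup}
Let $a<b$ and $n_1<n_2<\cdots$, and suppose that
\[
\sup_k\,\min\|\D^E_{n_k}\|<\infty\qquad\text{for almost every }E\in(a,b).
\]
Then $\bff(E)$ is invertible for almost every $E\in(a,b)$, and {\rm(M)} holds.
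\end{theorem}

Both criteria come from the averaging formula.

\begin{theorem}\label{th-av}
The measure $\n$ is concentrated on $\bigcup_{n\geq0}\bigcap_{m\geq n}\A^1_{0,m}$. For every $n$ we have $\n_n^\perp(\dd E)=\frac1\pi F_n(E)\,\dd E$, where for regular $E$
\begin{align*}
F_n(E)&:=\Big|\big(\one+(\delta^E_{0,n})^2\big)^{-1/2}\gamma^E_{0,n}\Big|^2\\
&\phantom{:}=\max|\D^E_n|^{-2}
=\max\left|\T^E_n\cdots\T^E_0\pmat{\one\\ \nul}\right|^{-2}.
\end{align*}
Furthermore, $\n_n^\perp\rightharpoonup\n^\perp$ as $n\to\infty$.
\end{theorem}

Section~\ref{sec-av} proves Theorem~\ref{th-av}, and Section~\ref{sec-mult} deduces the two criteria. The appendices contain the least squares inequality and the proof of Proposition~\ref{prop-prod}. The applications to random operators in \cite{BST} use Theorem~\ref{th-Lp} as stated, and we do not revisit them.

\section{Averaging of the matrix spectral measure}\label{sec-av}

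When $n$ and $E$ are fixed, we write $\alpha,\beta,\gamma,\delta$ for the boundary data of $H_{0,n}$ at $E$. Thus $F_n=\gamma^*(\one+\delta^2)^{-1}\gamma$. We first compare this matrix with the transfer matrices.

\begin{lemma}\label{lem-bounds}
For regular $E$, the matrix $F_n(E)$ is invertible and is equal to $\max|\D^E_n|^{-2}$. Moreover,
\begin{equation}\label{eq-bounds}
\|F_n(E)^{-1}\|=\min\|\D^E_n\|^2,\qquad \|F_n(E)^{\pm1}\|\leq\min\|\T^E_{n\ot0}\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-ls}, if $L$ is surjective, then the least value of $|Z|^2$ subject to $LZ=C$ is $C^*(LL^*)^{-1}C$. We use this twice.

Take $L=\beta(\one+\delta^2)^{-1/2}$, which is surjective by Proposition~\ref{prop-prod}. Then $F_n=LL^*$ is invertible. Under the substitution $Z=(\one+\delta^2)^{1/2}B$, the constraint $\beta B=\one$ becomes $LZ=\one$, and $D=\binom{B}{\delta B}$ has $|D|^2=|Z|^2$. So the least value of $|D|^2$ on $\D^E_n$ is $F_n^{-1}$. Taking inverses and taking norms gives the two equalities.

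Now let $T=(D,\,N)\in\T^E_{n\ot0}$, so that $D\in\D^E_n$ and $N=\binom{-\bbb}{\gamma-\delta\bbb}$. The matrix $L=(-\delta,\,\one)$ satisfies $LN=\gamma$ and $LL^*=\one+\delta^2$. Hence $F_n\leq|N|^2$. Together with $F_n^{-1}\leq|D|^2$, this gives $\|F_n^{\pm1}\|\leq\|T\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-av}]
The three expressions for $F_n$ agree by Lemma~\ref{lem-bounds} and Proposition~\ref{prop-prod}. Everything else is read off from the truncation with an absorbing boundary,
\[
K_n=H_{0,n,i\one}=H_{0,n}-i\,\Phi_n\Phi_n^* .
\]

\emph{The average.} If $\Im z>0$ and all $\Im v_j\geq0$, then $H_{0,n,\diag(v)}-z$ has imaginary part at most $-\Im z$, so its inverse has norm at most $1/\Im z$. In each $v_j$, this inverse is therefore a bounded rational function on the closed upper half plane. By the residue theorem, integration against $\dd v_j/\pi(1+v_j^2)$ sets $v_j=i$. Hence
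\begin{equation}\label{eq-S}
S_{\bar\m_n}(z)=\Ups_0^*(K_n-z)^{-1}\Ups_0 .
\end{equation}

\emph{The splitting.} For $\psi\in\C^{\G_{0,n}}$ we have $H\psi=H_{0,n}\psi-\Ups_{n+1}\Phi_n^*\psi$. The last term lives on $\Sb_{n+1}$, and $\Ups_{n+1}$ is injective. So $\Hi_n$ is the span of those eigenvectors of $H_{0,n}$ which lie in $\ker\Phi_n^*$. It follows that every $H_{0,n,A}$ and its adjoint agree with $H$ on $\Hi_n$, whence
\begin{equation}\label{eq-split}
H_{0,n,A}=H|_{\Hi_n}\oplus H'_{n,A}.
\end{equation}
In particular $\n_n^\perp\geq0$, since it is an average of spectral measures of the matrices $H'_{n,\diag(v)}$.

If $K_n\psi=E\psi$ with $E$ real, then $\|\Phi_n^*\psi\|^2=-\Im(\psi^*K_n\psi)=0$. Thus $H_{0,n}\psi=E\psi$ and $\psi\in\Hi_n$. Consequently $K_n'=H'_{n,i\one}$ has no real eigenvalue. With $\Ups'=(\one-\Pp_n)\Ups_0$, equations \eqref{eq-S} and \eqref{eq-split} give
\[
S_{\n_n^\perp}(z)=S_{\bar\m_n}(z)-S_{\n_n}(z)=\Ups'^{\,*}(K_n'-z)^{-1}\Ups' .
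\]
This function is continuous up to $\R$. By (S1), $\n_n^\perp$ is absolutely continuous with density $\frac1\pi\Im S_{\n_n^\perp}(E)$.

\emph{The density.} Let $E$ be regular. Since $E\notin\spec H_{0,n}$, the matrix $S_{\n_n}(E)$ is Hermitian and $K_n-E$ is invertible. Put $\chi=(K_n-E)^{-1}\Ups_0$ and $X=\Phi_n^*\chi$. Then
\[
\Im S_{\n_n^\perp}(E)=\Im(\Ups_0^*\chi)=\Im\big(\chi^*(K_n^*-E)\chi\big)=X^*X .
\]
Applying $\Phi_n^*(H_{0,n}-E)^{-1}$ to the equation $(H_{0,n}-E)\chi=\Ups_0+i\Phi_nX$ gives $X=\gamma+i\delta X$. Therefore $X=(\one-i\delta)^{-1}\gamma$ and $X^*X=F_n(E)$.

\emph{The limit.} Extend $K_n$ by zero to $\Hi$ and fix $\Im z>0$. For $\phi\in\Dd_{cs}$ and large $n$ we have $K_n\phi=H\phi$, that is, $(K_n-z)^{-1}(H-z)\phi=\phi$. The space $(H-z)\Dd_{cs}$ is dense and $\|(K_n-z)^{-1}\|\leq1/\Im z$, so $(K_n-z)^{-1}\to(H-z)^{-1}$ strongly. All $\bar\m_n$ have the same total mass $\Ups_0^*\Ups_0$ as $\m$. Hence \eqref{eq-S} and (S2) give $\bar\m_n\rightharpoonup\m$. Since $\Pp_n\to\Pp_{cs}$ strongly, $\n_n(g)\to\n(g)$ for every bounded Borel function $g$. Subtracting, we get $\n_n^\perp\rightharpoonup\n^\perp$.

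\emph{The atoms of $\n$.} If $\n(\{E\})\neq0$, then $\n_m(\{E\})\neq0$ for all large $m$. By \eqref{eq-split} with $A=0$, the spectral measure of $H_{0,m}$ at $\Ups_0$ dominates $\n_m$. So its Stieltjes transform $\alpha^z_{0,m}$ has a pole at $E$, and $E\in\A^1_{0,m}$ for all large $m$.
\end{proof}

\section{Multiplicity of the absolutely continuous spectrum}\label{sec-mult}

In both theorems, (M) follows once $\bff$ is invertible almost everywhere on $(a,b)$. The inclusions are then immediate. By the spectral theorem, $H$ acts on the cyclic subspace of the columns of $\Ups_0$ as multiplication by $E$ in $L^2(\m)$. The a.c.\ part of this space over $[a,b]$ is $L^2([a,b],\bff\,\dd E)$, and $u\mapsto\bff^{1/2}u$ maps it unitarily onto $L^2([a,b],\C^{r_0})$. This gives the multiplicity $r_0$.

\begin{proof}[Proof of Theorem~\ref{th-sup}]
By \eqref{eq-bounds}, the measurable function
\[
c(E)=\sup_k\|F_{n_k}(E)^{-1}\|
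\]
is finite almost everywhere on $(a,b)$, and $F_{n_k}\geq c^{-1}\one$ for all $k$. For $0\leq g\in C_c((a,b))$, Theorem~\ref{th-av} gives
\[
\pi\,\n^\perp(g)=\lim_{k\to\infty}\int g\,F_{n_k}\,\dd E\ \geq\ \one\int g\,c^{-1}\,\dd E .
\]
So $\pi\n^\perp\geq c^{-1}\one\,\dd E$ as measures on $(a,b)$. Comparing a.c.\ parts, we find $\pi\bff\geq c^{-1}\one>0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-Lp}]
By \eqref{eq-bounds}, there is a subsequence along which both $F_n$ and $F_n^{-1}$ are bounded in $L^p((a,b),\C^{r_0\times r_0})$. This space is reflexive, so along a further subsequence $F_n\to F$ and $F_n^{-1}\to Q$ weakly in $L^p$. Testing against $C_c((a,b))$ and using Theorem~\ref{th-av}, we get $\pi\n^\perp=F\,\dd E$ on $(a,b)$. Thus $\n^\perp$ is absolutely continuous there, and $\pi\bff=F\in L^p$.

The functions that are positive semidefinite almost everywhere form a closed convex subset of $L^p$, and hence a weakly closed one. Therefore
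\[
\pmat{F_n&\one\\ \one&F_n^{-1}}=\Big|\big(F_n^{1/2},\,F_n^{-1/2}\big)\Big|^2\geq0
\qquad\text{implies}\qquad
\pmat{F&\one\\ \one&Q}\geq0
\]
almost everywhere. Fix an energy at which the last inequality holds. If $Fw=0$, then evaluating the form at $\binom{w}{-tw}$ gives $2\|w\|^2\leq t\,w^*Qw$ for all $t>0$, so $w=0$. Thus $F$ is invertible. Evaluating at $\binom{F^{-1}w}{-w}$ for arbitrary $w$ now gives $F^{-1}\leq Q$, so $\bff^{-1}\in L^p$.
\end{proof}

The integrand in Theorem~\ref{th-Lp} is measurable, although the proof uses it only as a majorant. Indeed, with $\beta^+=\beta^*(\beta\beta^*)^{-1}$, the parameters of $\T^E_{n\ot0}$ are $(B,\bbb)=\beta^+(\one,\alpha)+(\one-\beta^+\beta)M$ with $M$ arbitrary. So on the regular energies, $\min\|\T^E_{n\ot0}\|$ is an infimum over $M$ of continuous functions of $E$, and is upper semicontinuous.

\appendix

\section{A fact from linear algebra}

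\begin{lemma}\label{lem-ls}
Let $L$ be a surjective matrix. Every solution of $LZ=C$ satisfies $|Z|^2\geq C^*(LL^*)^{-1}C$, and the solution $Z_0=L^*(LL^*)^{-1}C$ gives equality.
\end{lemma}

\begin{proof}
From $L(Z-Z_0)=0$ we get $Z_0^*(Z-Z_0)=0$. Hence $|Z|^2=|Z_0|^2+|Z-Z_0|^2$, and $|Z_0|^2=C^*(LL^*)^{-1}C$.
\end{proof}

\section{Products of transfer matrix sets}\label{app-prod}

\begin{proof}[Proof of Proposition~\ref{prop-prod}]
Fix a regular $E$ and drop it from the notation. Each $\T_n$ is nonempty because $\beta_n$ is surjective, and $\D_0=\T_0\binom{\one}{\nul}$ by definition. It suffices to show that $\D_n=\T_n\D_{n-1}$ for $n\geq1$. Then every $\D_n$ is nonempty, which means that $\beta_{0,n}$ has a right inverse.

By definition, $\binom{x'}{y'}\in\D_n$ if and only if the solution of $(H_{0,n}-E)\Psi=\Phi_nx'$ satisfies $\Ups_0^*\Psi=\one$ and $\Phi_n^*\Psi=y'$. Split $\Psi=\Psi'\oplus\psi$ into its parts on $\G_{0,n-1}$ and $\Sb_n$, and put $x=\Ups_n^*\psi$ and $y=\Phi_{n-1}^*\Psi'$. By \eqref{eq-H}, the equation for $\Psi$ reads
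\[
(H_{0,n-1}-E)\Psi'=\Phi_{n-1}x,\qquad (V_n-E)\psi=\Ups_ny+\Phi_nx' .
\]
Solving for $\Psi'$ and $\psi$ shows that $\binom{x'}{y'}\in\D_n$ if and only if some $\binom{x}{y}\in\D_{n-1}$ satisfies
\begin{equation}\label{eq-link}
x=\alpha_ny+\beta_nx',\qquad y'=\gamma_ny+\delta_nx' .
\end{equation}

The element of $\T_n$ with parameters $B,\bbb$ sends $\binom xy$ to $\binom{x'}{y'}$, where $x'=Bx-\bbb y$ and $y'=\gamma_ny+\delta_nx'$. Since $\beta_nB=\one$ and $\beta_n\bbb=\alpha_n$, this pair satisfies \eqref{eq-link}. Hence $\T_n\D_{n-1}\subset\D_n$.

Conversely, let \eqref{eq-link} hold with $\binom xy\in\D_{n-1}$, and take the parameters $B,\bbb$ of any element of $\T_n$. The difference $\kappa=x'-(Bx-\bbb y)$ satisfies $\beta_n\kappa=0$. So $\widetilde B=B+\kappa\,\beta_{0,n-1}$ is again a right inverse of $\beta_n$. Since $\beta_{0,n-1}x=\one$, we have $\widetilde Bx-\bbb y=x'$. Thus $\binom{x'}{y'}\in\T_n\D_{n-1}$.
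\end{proof}

\end{document}
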